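\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\br}[1]{\langle #1\rangle}
\begin{document}
\begin{center}
\Large{Ultradiscrete Pfaffian Relations and Hafnian Solutions of Soliton Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
We determine when the ultradiscrete hafnians of a symmetric matrix satisfy the signed ultradiscrete analogues of the four-term Pfaffian identity. Two sign patterns are treated, that of the coupled KP equation and that of the cube recurrence. For each we give a necessary and sufficient local condition; for the second, necessity assumes that one row of the matrix is finite. The conditional ultradiscrete Pl\"ucker relation of Nagai and Takahashi is a bipartite special case. As applications we obtain hafnian solutions to the ultradiscrete coupled KP, coupled two-dimensional Toda and BKP equations.
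\end{abstract}

\section{Introduction}
A bilinear soliton equation usually turns into an algebraic identity when its tau function is substituted. For the KP family this is a Pl\"ucker relation of determinants. For the coupled KP equation \cite{HO,GNT} and the discrete BKP equation \cite{Miwa} it is a four-term identity of Pfaffians. The ultradiscrete limit \cite{TTMS} replaces $(+,\times)$ by $(\max,+)$. It does not apply to sums with signs, and so determinants and Pfaffians need substitutes.\par
For determinants the substitute is the ultradiscrete permanent (UP) $\max_\pi\sum_i a_{i\pi_i}$ \cite{TH}. Nagai and Takahashi \cite{NT} proved that the UP's of the matrix with entries $|y_i+jr_i|$ satisfy
\begin{equation}\label{NT}
\begin{aligned}
\mathrm{up}[A\,k_1k_3]+\mathrm{up}[A\,k_2k_4]=\max\bigl(&\mathrm{up}[A\,k_1k_2]+\mathrm{up}[A\,k_3k_4],\\
&\mathrm{up}[A\,k_1k_4]+\mathrm{up}[A\,k_2k_3]\bigr).
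\end{aligned}
\end{equation}
Here the matrix is $N\times(N+2)$, $k_1<k_2<k_3<k_4=N+2$, and $A$ denotes the other columns. From (\ref{NT}) they derived UP solutions to the ultradiscrete KP (uKP) and two-dimensional Toda equations. Nagai \cite{Nagai} later proved (\ref{NT}) when all rows are maxima of linear functions with at most three common slopes. Relations of this form characterize the positive tropical Grassmannian \cite{SW}.\par
For Pfaffians the substitute is the ultradiscrete hafnian (UH) \cite{Hirota}. Given entries $(u,v)=(v,u)\in\mathbb{R}\cup\{-\infty\}$ and a finite index set $X$, it is
\begin{equation}
[X]=\max_{\mu}\sum_{\{u,v\}\in\mu}(u,v),
\end{equation}
where $\mu$ runs over the partitions of $X$ into pairs. Thus $[\emptyset]=0$, and $[X]=-\infty$ if $|X|$ is odd. Hirota \cite{Hirota} proved an identity valid for all UH's. The unsigned tropical Wick relations \cite{Rincon} also hold for all UH's. They say that the largest of the four terms of the Pfaffian identity occurs at least twice. A soliton equation needs more, because it prescribes which terms tie. For example, the Pfaffian identity of order four suggests
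\[
\max\bigl([1234],\,[13]+[24]\bigr)=\max\bigl([12]+[34],\,[14]+[23]\bigr),
\]
which fails when $(1,3)=(2,4)=1$ and the other entries are $0$. If the finite entries form a plane graph with the four indices in order on one face, the signed relation follows from graphical condensation \cite{YYZ,Kuo}. Matrices of Casorati type, however, are dense.\par
In this article we give criteria for arbitrary symmetric matrices. Section 2 treats the sign pattern above, and also the pattern with one term against three, which is the tropical multidimensional cube recurrence of Henriques and Speyer \cite{HS}. The proofs use superposition of matchings, as in \cite{Kuo}, and uncrossing, which is familiar from Monge matrices \cite{BKR}. The new difficulty is that uncrossing must control the parities of paths, which are fixed in the bipartite case. In Section 3 we solve the ultradiscrete coupled KP equation by UH's and recover the results of \cite{NT} and the explicit solutions of \cite{Nagai}. (Ultradiscretization of the coupled KP hierarchy was discussed earlier by Kakei \cite{Kakei}.) Section 4 treats the ultradiscrete BKP equation, and Section 5 contains concluding remarks.

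\section{Conditional ultradiscrete Pfaffian relations}
The index set consists of a finite set $R$ of \emph{inner indices} and a totally ordered set of \emph{columns}. A UP is the case in which $R$ is the set of rows, and all entries between two inner indices or between two columns are $-\infty$. Let $h$ be the largest number of distinct inner indices $r_1,\dots,r_h$ such that all $(r_i,r_{i+1})$ are finite. Thus $h=0$ if $R=\emptyset$, and $h=1$ for a UP.\par
We write unions by juxtaposition. In the following relations the digits $1,2,3,4$ stand for arbitrary columns $k_1<k_2<k_3<k_4$, and $S$ is a finite set of inner indices and other columns.
\begin{theorem}\label{thD}
The relations
\begin{align}
\max\bigl([S]+[S1234],[S13]+[S24]\bigr)&=\max\bigl([S12]+[S34],[S14]+[S23]\bigr),\label{D0}\\
\max\bigl([S2]+[S134],[S4]+[S123]\bigr)&=\max\bigl([S1]+[S234],[S3]+[S124]\bigr)\label{D1}
\end{align}
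hold for all columns and all $S$ if and only if they hold for all columns and all $S\subseteq R$ with $|S|\le 2h$.
\end{theorem}
For $R=\emptyset$ the condition is just
\begin{equation}\label{four}
(1,3)+(2,4)\le\max\bigl((1,2)+(3,4),\,(1,4)+(2,3)\bigr).
\end{equation}
For $h=1$ it involves only UH's of order at most six, however large the matrix is. For a UP, let $S$ consist of all $N$ rows and $N-2$ columns. Then $[S]=-\infty$, and (\ref{D0}) becomes (\ref{NT}).\par
For the second relation we add an index $o$, which is neither inner nor a column. For $o\notin X$ put $\br{X}=[X]$ if $|X|$ is even and $\br{X}=[Xo]$ if $|X|$ is odd.
\begin{theorem}\label{thB}
Consider the relation
\begin{equation}\label{B}
\br{S13}+\br{S2}=\max\bigl(\br{S12}+\br{S3},\ \br{S1}+\br{S23},\ \br{S}+\br{S123}\bigr)
\end{equation}
and the following statements, each for all choices of the columns.
\begin{itemize}
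\item[(i)] Relation (\ref{B}) holds for all $S$.
\item[(ii)] It holds for all $S$ having at most $2h$ inner indices and at most one column.
\item[(iii)] For all $S\subseteq R$ with $|S|\le2h$, it holds together with
\begin{align}
[S14]+[S23]&\ge[S]+[S1234],\label{I1}\\
[S13]+[S24]&\ge[S12]+[S34],\label{I2}\\
[S124]+[S3]&\ge[S123]+[S4],\label{I3}\\
[S2]+[S134]&\ge[S1]+[S234].\label{I4}
\end{align}
\end{itemize}
Then (iii)$\Rightarrow$(i)$\Rightarrow$(ii). If all entries $(o,v)$ are finite, the three statements are equivalent.
\end{theorem}
We prepare three lemmas. Let $Q$ be a set of four indices disjoint from $S$. A \emph{linkage} on $(S,Q)$ is a multigraph on $S\cup Q$ whose components are two paths, with the four elements of $Q$ as their ends, and any number of even cycles. A doubled edge counts as an even cycle. The weight of a linkage is the sum of the entries on its edges. A path is odd or even according to its number of edges. A linkage \emph{fits} an unordered split $X|X'$ of $Q$ if each odd path has its ends in the same part and each even path has its ends in different parts.
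\begin{lemma}\label{lem1}
The sum $[SX]+[SX']$ is the largest weight of a linkage that fits $X|X'$. Every linkage fits exactly two splits. One is obtained from the other by moving each end of one path to the opposite part.
\end{lemma}
Indeed, perfect matchings of $SX$ and $SX'$ superpose to a linkage whose edges alternate between the two matchings, and this linkage fits $X|X'$. Conversely, the edges of a linkage can be coloured alternately, in two ways on each component. The colourings of the two paths produce exactly the splits that it fits.\hfill$\square$\par\medskip
For $Q=\{1,2,3,4\}$, let $U$ be the largest weight of a linkage that does not join $1$ to $3$. Let $V_{\rm odd}$ and $V_{\rm even}$ be the largest weights of linkages joining $1$ to $3$ by an odd and by an even path respectively.\par
For $Q=\{1,2,3,o\}$, let $t$ be the element joined to $o$, and let $P$ be the path not containing $o$. Call the linkage \emph{good} if $t=2$ and $P$ is odd, or if $t\ne2$ and $P$ is even.
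\begin{lemma}\label{lem2}
Relation (\ref{D0}) for even $|S|$ and relation (\ref{D1}) for odd $|S|$ both read
\begin{equation}\label{UV}
\max(U,V_{\rm odd})=\max(U,V_{\rm even}).
\end{equation}
The right side of (\ref{B}) is the largest weight of a linkage on $(S,\{1,2,3,o\})$, and the left side is the largest weight of a good one.
\end{lemma}
The left sides of (\ref{D0}) and (\ref{D1}) contain the splits in which $1$ and $3$ are together, and the right sides those in which they are apart. By Lemma \ref{lem1}, a linkage not joining $1$ to $3$ fits one split of each kind. This gives (\ref{UV}). For the other parity of $|S|$ all terms are $-\infty$. In (\ref{B}), a linkage contributes to the two splits of $\{1,2,3\}$ in which the ends of $P$ are together if $P$ is odd, and apart if $P$ is even. At least one of these appears on the right, and $13|2$ is one of them exactly when the linkage is good.\hfill$\square$\par\medskip
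Cut the two paths of a linkage at every column, and call the pieces \emph{links}. The ends of a link are columns or $o$, and its other vertices are inner.
\begin{lemma}\label{lem3}
Let $L$ be a linkage on $(S,Q)$ of finite weight, and let $e,e'$ be links on different paths. Let $S_0$ be the set of their inner indices and $Q_0$ the set of their four ends. Then $|S_0|\le2h$. Replacing $e\cup e'$ by any linkage $L_0$ on $(S_0,Q_0)$ gives a linkage $L'$ on $(S,Q)$, with the following properties.
\begin{itemize}
\item[(a)] If $L_0$ and $e\cup e'$ pair $Q_0$ differently, then $L'$ and $L$ pair $Q$ differently.
\item[(b)] If they pair $Q_0$ in the same way and one path changes its parity, then $L'$ and $L$ pair $Q$ in the same way and both paths change their parity.
\end{itemize}
\end{lemma}
Each link has at most $h$ inner indices because its entries are finite. Deleting the edges and inner indices of $e,e'$ cuts the two paths into four disjoint paths, possibly trivial, each joining an element of $Q$ to an element of $Q_0$. The paths of $L_0$ connect these in pairs. Hence $L'$ is a linkage and (a) holds. Every linkage on $(S_0,Q_0)$ has $|S_0|+2$ edges and only even cycles. So if one of its paths changes parity, the other does too, and (b) follows.\hfill$\square$\par\medskip
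\noindent\emph{Proof of Theorem \ref{thD}.} Only sufficiency needs proof. Let $L$ be a linkage of finite weight joining $1$ to $3$ and $2$ to $4$. Place its columns in order on a circle and draw each link as a chord. The two paths become polygonal lines in the disc with interlacing ends, so they meet. They have no common vertex. Hence there are links $e,e'$, one on each path, whose four ends interlace.\par
By hypothesis (\ref{UV}) holds on $(S_0,Q_0)$. So there is a linkage $L_0$, at least as heavy as $e\cup e'$, to which (a) or (b) of Lemma \ref{lem3} applies. Then $L'$ is at least as heavy as $L$, and it either does not join $1$ to $3$ or joins them with the opposite parity. Therefore $V_{\rm odd}\le\max(U,V_{\rm even})$ and $V_{\rm even}\le\max(U,V_{\rm odd})$, which is (\ref{UV}).\hfill$\square$\par\medskip
\noindent\emph{Proof of Theorem \ref{thB}.} The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) for finite $(o,v)$ is proved in Appendix A. We prove (iii)$\Rightarrow$(i). Here a single replacement need not produce a good linkage, so we introduce a cost that decreases.\par
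Let $S\cup\{1,2,3\}$ contain $\nu$ columns. For a link between two columns, let $d$ be the difference of the ranks of its ends among these columns, so that $1\le d<\nu$. Give the link the cost
\begin{equation}
\pi_+(d)=4\nu d-d^2\quad\text{if it is even},\qquad \pi_-(d)=5\nu^2-d^2\quad\text{if it is odd}.
\end{equation}
The link ending at $o$ has cost $0$. In this range of $d$ the following hold.
\begin{itemize}
\item Both functions are strictly concave, and $\pi_+<4\nu^2<\pi_-$.
\item The function $\pi_+$ increases with slope greater than $2\nu$.
\item The function $\pi_-$ decreases with slope of absolute value less than $2\nu$.
\end{itemize}
Suppose that (\ref{B}) fails. By Lemma \ref{lem2}, the largest weight of a linkage is finite and no heaviest linkage is good. Among the heaviest linkages choose $L$ with the least total cost of links. Let $P$ and $t$ be as above, and let $P_o$ be the path from $t$ to $o$.\par
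Let $e$ be a link of $P$ and $x$ a column of $P_o$. Say that $e$ \emph{shields} $x$ if $e$ is even and $x$ lies between its ends, or if $e$ is odd and $x$ does not. The number of links of $P$ having $t$ between their ends is odd exactly when $t=2$. Hence the number of links shielding $t$ is even exactly when $L$ is good. Since $L$ is not good, some link $e$ shields $t$. Following $P_o$ from $t$, we find a link $e'$ of one of two kinds.
\begin{itemize}
\item[(I)] It joins a column shielded by $e$ to one that is not. Then the ends of $e$ and $e'$ interlace.
\item[(II)] It joins a column shielded by $e$ to $o$. Then the linkage $e\cup e'$ is not good.
\end{itemize}
Now let the digits denote the columns in $Q_0$ in increasing order. Write $jk^+$ for an even link and $jk^-$ for an odd link with ends $j,k$.\par
In case (I), $e\cup e'$ fits the split on the right of one of (\ref{I1})--(\ref{I4}). Hence some linkage $L_0$, at least as heavy, fits the split on the left. The possible paths of $L_0$ are as follows.
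\[
\begin{array}{c|c|c|c}
e\cup e'&\text{inequality}&L_0\text{ with another pairing}&L_0\text{ with the same pairing}\\ \hline
13^-\,24^-&(\ref{I1})&12^+\,34^+\ \text{ or }\ 14^-\,23^-&13^+\,24^+\\
13^+\,24^+&(\ref{I2})&12^+\,34^+\ \text{ or }\ 14^+\,23^+&13^-\,24^-\\
13^-\,24^+&(\ref{I3})&12^-\,34^+\ \text{ or }\ 14^-\,23^+&13^+\,24^-\\
13^+\,24^-&(\ref{I4})&12^+\,34^-\ \text{ or }\ 14^-\,23^+&13^-\,24^+
\end{array}
\]
Every pair in the third column costs less than $e\cup e'$. For $12^+34^+$ this follows from $\pi_+<\pi_-$ in the first line and from monotonicity in the second. For $14^-23^-$ and $14^+23^+$ it follows from strict concavity, since the two values of $d$ keep their sum and move apart. For $12^-34^+$ and $12^+34^-$, both values of $d$ decrease by the same amount, and the bounds on the slopes apply. For $14^-23^+$, the value of $d$ increases on the odd link and decreases on the even link.\par
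In case (II), $e$ is one of $12^-,23^-,13^+$. By (\ref{B}) for $S_0$ there is a good linkage $L_0$, at least as heavy as $e\cup e'$. Its path not containing $o$ is one of $12^+,23^+,13^-$. If this path has the same ends as $e$, its parity has changed. The other possibilities are
\[
12^-\to23^+\text{ or }13^-,\qquad 23^-\to12^+\text{ or }13^-,\qquad 13^+\to12^+\text{ or }23^+,
\]
and each lowers the cost.\par
In both cases Lemma \ref{lem3} gives a heaviest linkage $L'$. Its links are those of $L$, with $e,e'$ replaced by the two paths of $L_0$. If the pairing has changed, $L'$ costs less than $L$. If not, $P$ has kept its ends and changed its parity, so $L'$ is good. Either conclusion is a contradiction.\hfill$\square$

\section{The ultradiscrete coupled KP equation and its UH solution}
Let $\bm n=(n_1,n_2,n_3)\in\mathbb{Z}^3$, and let a superscript $\alpha$ denote the shift $n_\alpha\to n_\alpha+1$. With $z_{\alpha\beta}=z_\alpha-z_\beta$, we write the discrete coupled KP equation \cite{GNT} as
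\begin{align*}
z_{23}T_M^1T_M^{23}-z_{13}T_M^2T_M^{13}+z_{12}T_M^3T_M^{12}&=\frac{z_{12}z_{13}z_{23}}{(z_1z_2z_3)^2}\,T_{M+2}T_{M-2}^{123},\\
z_1^2z_{23}T_{M+2}^1T_M^{23}-z_2^2z_{13}T_{M+2}^2T_M^{13}+z_3^2z_{12}T_{M+2}^3T_M^{12}&=z_{12}z_{13}z_{23}\,T_{M+2}T_M^{123}.
\end{align*}
Put $z_\alpha=e^{a_\alpha/\epsilon}$ with $a_1>a_2>a_3$, and $T_M=e^{\tau_M/\epsilon}$. The limit $\epsilon\to+0$ gives
\begin{equation}\label{KP1}
\begin{aligned}
&\max\bigl(\tau_M^2+\tau_M^{13},\ \tau_{M+2}+\tau_{M-2}^{123}-a_1-a_2-2a_3\bigr)\\
&\qquad=\max\bigl(\tau_M^1+\tau_M^{23}-a_1+a_2,\ \tau_M^3+\tau_M^{12}\bigr),
\end{aligned}
\end{equation}
\begin{equation}\label{KP2}
\begin{aligned}
&\max\bigl(\tau_{M+2}+\tau_M^{123},\ \tau_{M+2}^2+\tau_M^{13}-a_1+a_2\bigr)\\
&\qquad=\max\bigl(\tau_{M+2}^1+\tau_M^{23},\ \tau_{M+2}^3+\tau_M^{12}-a_1-a_2+2a_3\bigr).
\end{aligned}
\end{equation}
If $\tau_{M-2}=-\infty$, then (\ref{KP1}) is the uKP equation of \cite{NT}.\par
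Let $\Lambda$ be a finite set of real numbers, called \emph{slopes}. Let $\gamma$ be a symmetric array on $R\sqcup\Lambda$ with values in $\mathbb{R}\cup\{-\infty\}$, including diagonal entries $\gamma(p,p)$ for $p\in\Lambda$. We take the integers as columns and define
\begin{equation}\label{entries}
\begin{aligned}
&(r,r')=\gamma(r,r'),\qquad (r,j)=\max_{p\in\Lambda}\bigl(\gamma(r,p)+jp+\xi(p)\bigr),\\
&(j,k)=\max_{p,q\in\Lambda}\bigl(\gamma(p,q)+jp+kq+\xi(p)+\xi(q)\bigr)
\end{aligned}
\end{equation}
for $r,r'\in R$ and columns $j,k$, where $\xi(p)=\sum_\alpha n_\alpha\max(0,p-a_\alpha)$. The tau function is
\begin{equation}\label{tau}
\tau_M(\bm n)=[R\,C_M],\qquad C_M=\{0,1,\dots,M-1\},
\end{equation}
with $\tau_M=-\infty$ for $M<0$. For use in Section 4 we also allow $\gamma$ to have the index $o$, whose entries are defined by (\ref{entries}) like those of $r$.\par
Write $[\ \cdot\ ]_\gamma$ for the UH of $\gamma$, in which repeated slopes are treated as distinct indices. Call $\gamma$ \emph{D-admissible} if its UH's satisfy (\ref{D0}) and (\ref{D1}) for all $S\subseteq R$ with $|S|\le2h$, with arbitrary slopes $p_1\le p_2\le p_3\le p_4$ in place of the columns. Call it \emph{B-admissible} if they satisfy Theorem \ref{thB}(iii) in the same sense.\par
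We express the shifts of $\tau_M$ as larger UH's in Subsection 3.1, prove identities for these in Subsection 3.2, and obtain the equations in Subsection 3.3.

\subsection{Rewriting the shifted tau functions}
Expanding every entry gives, for $S\subseteq R\cup\{o\}$ and a finite set $J$ of columns,
\begin{equation}\label{expand}
[SJ]=\max_{(p_j)\in\Lambda^J}\Bigl([S\,(p_j)_{j\in J}]_\gamma+\sum_{j\in J}\bigl(jp_j+\xi(p_j)\bigr)\Bigr).
\end{equation}
This is the UH version of \cite[Proposition 2.1]{Nagai}. Only the sum $\sum jp_j$ depends on the order of the slopes, and it is largest when they are nondecreasing.\par
As is customary for Pfaffians \cite{HirotaBook}, we represent shifts by extra indices $d_1,d_2,d_3$. Put $(d_\alpha,j)=ja_\alpha$ for columns $j$, and let all other entries of $d_\alpha$ be $-\infty$.
\begin{lemma}\label{lem4}
Let $Y\subseteq\{1,2,3\}$, $d_Y=\{d_\alpha:\alpha\in Y\}$ and $M+|Y|\ge0$. Then
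\begin{equation}\label{shift}
[R\,d_Y\,C_{M+|Y|}]=\tau_M^Y+M\sum_{\alpha\in Y}a_\alpha+\sum_{\alpha,\beta\in Y,\ \alpha<\beta}a_\alpha .
\end{equation}
The same holds with $R\cup\{o\}$ in place of $R$, here and in (\ref{tau}).
\end{lemma}
For $M<0$ both sides are $-\infty$. For a multiset $K$ of reals, the largest value of $\sum_jjx_j$ over its orderings $x_0,x_1,\dots$ is $\Delta(K)=\sum_{j<k}\max(x_j,x_k)$. Thus (\ref{expand}) gives
\[
\tau_M=\max_{|K|=M}\Bigl([RK]_\gamma+\Delta(K)+\sum_{p\in K}\xi(p)\Bigr),
\]
where $K$ runs over multisets of slopes. The left side of (\ref{shift}) has the same expansion, except that the numbers $a_\alpha$ $(\alpha\in Y)$ are adjoined to $K$ inside $\Delta$. The identity $\max(p,a_\alpha)=a_\alpha+\max(0,p-a_\alpha)$ now gives (\ref{shift}).\hfill$\square$

\subsection{Identities for the UH's}
\begin{lemma}\label{lem5}
If $\gamma$ is D-admissible, the matrix (\ref{entries}) satisfies (\ref{D0}) and (\ref{D1}) for all $S$. If $\gamma$ is B-admissible, it satisfies (\ref{B}) for all $S$.
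\end{lemma}
By Theorems \ref{thD} and \ref{thB} it suffices to check the local conditions. So let $S\subseteq R$ and $|S|\le2h$. Every term then contains each of the columns $k_i$ once, and (\ref{expand}) assigns one slope $p_i$ to each.\par
In (\ref{D0}), (\ref{D1}) or (\ref{B}) written for $\gamma$, the maximum $G$ of all four terms is symmetric in the slopes. Hence the maximum of the four terms for (\ref{entries}) equals $G+\sum_i(k_ip_i+\xi(p_i))$ at some nondecreasing choice of slopes. At this choice both sides of the relation for $\gamma$ equal $G$. Therefore both sides of the relation for (\ref{entries}) attain the maximum.\par
The right side of each of (\ref{I1})--(\ref{I4}) splits the columns into an initial and a final segment. Choose maximizing slopes that are nondecreasing on each segment. If they are nondecreasing throughout, apply the inequality for $\gamma$. Otherwise the columns $k_i,k_{i+1}$ next to the cut have $p_i>p_{i+1}$. Exchange these columns between the two UH's, keeping the slopes in place. This yields a term in the expansion of the left side, and it increases the value by $(k_{i+1}-k_i)(p_i-p_{i+1})$.\hfill$\square$
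\begin{lemma}\label{lem6}
Let $S=R\,C_m$ with $m\ge0$. If $\gamma$ is D-admissible, then (\ref{D0}) and (\ref{D1}) hold with $(d_3,d_2,d_1,m)$ in place of $(1,2,3,4)$. If $\gamma$ is B-admissible, then (\ref{B}) holds with $(d_3,d_2,d_1)$ in place of $(1,2,3)$.
\end{lemma}
Lemmas \ref{lem1} and \ref{lem2} apply to any four indices. We must show that the largest weight of a linkage, if finite, is attained on both sides. In a heaviest linkage each $d_\alpha$ is adjacent to a column $j_\alpha$. Permuting the $d_\alpha$ gives another linkage, so by rearrangement we may assume $j_3\le j_2\le j_1\le m$.\par
If $j_3=j_2$ or $j_2=j_1$, one path is $d_3j_2d_2$ or $d_2j_2d_1$. The linkage then counts towards $U$ in the first assertion and is good in the second. If $j_1=m$, which is possible only in the first assertion, one path is the edge $d_1m$, and the linkage again counts towards $U$. In these cases we are done.\par
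Otherwise delete the $d_\alpha$. What remains is a linkage whose ends are $j_3<j_2<j_1$ and either $m$ or $o$. By Lemma \ref{lem5}, each side of the relation for these ends contains a linkage at least as heavy. Attach the three deleted edges to it. This preserves the pairing, and it adds two edges to a path joining two of the $j_\alpha$. By Lemma \ref{lem2} the resulting linkage contributes to the same side.\hfill$\square$

\subsection{Equations and explicit solutions}
Let $M\ge0$, $M\equiv|R|\pmod 2$ and $s=a_1+a_2+a_3$. Take $m=M+1$ in Lemma \ref{lem6}. By Lemma \ref{lem4}, the four terms of (\ref{D1}), each reduced by $Ms$, are in order
\[
\tau_M^2+\tau_M^{13}+a_1,\quad \tau_{M+2}+\tau_{M-2}^{123}-a_2-2a_3,\quad \tau_M^3+\tau_M^{12}+a_1,\quad \tau_M^1+\tau_M^{23}+a_2.
\]
This gives (\ref{KP1}). For $m=M+2$ the four terms of (\ref{D0}), each reduced by $Ms$, are
\begin{gather*}
\tau_{M+2}+\tau_M^{123}+2a_1+a_2,\qquad \tau_{M+2}^2+\tau_M^{13}+a_1+2a_2,\\
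\tau_{M+2}^1+\tau_M^{23}+2a_1+a_2,\qquad \tau_{M+2}^3+\tau_M^{12}+a_1+2a_3.
\end{gather*}
This gives (\ref{KP2}). For all other $M$ every term is $-\infty$. We have proved the following.
\begin{theorem}\label{thKP}
If $\gamma$ is D-admissible, the UH (\ref{tau}) satisfies (\ref{KP1}) and (\ref{KP2}) for all $M$, all $\bm n\in\mathbb{Z}^3$ and all $a_1>a_2>a_3$.
\end{theorem}
If two of the slopes $p_1\le\dots\le p_4$ coincide, the admissibility condition is automatic. Indeed, exchanging two equal consecutive slopes turns a linkage joining $1$ to $3$ into one of the same weight that does not. This gives three families of D-admissible arrays.
\begin{enumerate}
\item Every $\gamma$ with $|\Lambda|\le3$. Its UP case is the solution of \cite[Proposition 4.2]{Nagai}.
\item Every $\gamma$ with $R=\emptyset$ that satisfies (\ref{four}) for distinct slopes. This includes a neighbourhood of $\gamma(p,q)=(p-q)^2$, for any number of slopes.
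\item Take pairs of slopes $\{p,q\}$, called \emph{chords}, no two of which strictly interlace. Realize each chord with arbitrary finite entries in one of three ways:
\begin{itemize}
\item[(a)] by $\gamma(r,p)$ and $\gamma(r,q)$, with a new inner index $r$;
\item[(b)] by $\gamma(r,p)$, $\gamma(r,r')$ and $\gamma(r',q)$, with new inner indices $r,r'$;
\item[(c)] by $\gamma(p,q)$.
\end{itemize}
Let all other entries be $-\infty$. For four distinct slopes we then have $V_{\rm odd}=V_{\rm even}=-\infty$.
\end{enumerate}
Take $N$ chords $\{-r_i,r_i\}$ of type (a) with coefficients $-y_i$ and $y_i$. At $\bm n=0$ the entries are $|y_i+jr_i|$, and Lemma \ref{lem5} gives (\ref{NT}). With arbitrary coefficients we have $\tau_{N-2}=-\infty$, and $\tau_N$ is the uKP solution of \cite{NT}.\par
In general the coupling term cannot be dropped. Take $R=\emptyset$, $\Lambda=\{-1,1\}$, $(a_1,a_2,a_3)=(1,0,-1)$, $\gamma(\pm1,\pm1)=\mp1$ and $\gamma(-1,1)=-\infty$. With $x=2n_2+4n_3$ we have $\tau_0=0$, $\tau_2=\max(0,x)$ and $\tau_4=\max(-4,4+x,4+2x)$. At $M=2$ and $\bm n=(0,0,-1)$, equation (\ref{KP1}) reads $\max(0,1)=\max(1,0)$. So $\tau_2$ does not solve the uKP equation.\par
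The Toda lattice is a specialization. Let $\delta,\varepsilon>0$, put $a_1=\delta$ and $a_2=-\varepsilon$, and take $a_3$ below $a_2$ and below all slopes. Define $f_M(l,m,n)=\tau_M(\bm n)-M(n_2\varepsilon-n_3a_3)$ with $(l,m,n)=(n_1,-n_2,n_2+n_3)$. This is (\ref{tau}) with $\xi(p)=l\max(0,p-\delta)-m\max(0,-p-\varepsilon)+np$. Equation (\ref{KP1}) at the point $(l,m,n-1)$ becomes
\begin{equation}
\begin{aligned}
\max\bigl(&f_M(l,m-1,n)+f_M(l+1,m,n),\\
&f_{M+2}(l,m,n-1)+f_{M-2}(l+1,m-1,n+1)-\delta-\varepsilon\bigr)\\
=\max\bigl(&f_M(l,m,n)+f_M(l+1,m-1,n),\\
&f_M(l,m-1,n+1)+f_M(l+1,m,n-1)-\delta-\varepsilon\bigr).
\end{aligned}
\end{equation}
For the chords $\{-r_i,r_i\}$ of type (a) and $M=N$, this reduces to the two-dimensional Toda equation of \cite{NT} and its UP solution.

\section{The ultradiscrete BKP equation and its UH solution}
When the discrete BKP equation has the signs of the cube recurrence \cite{Miwa,HS}, its ultradiscrete form is
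\begin{equation}\label{BKP}
\sigma^2+\sigma^{13}=\max\bigl(\sigma^1+\sigma^{23},\ \sigma^3+\sigma^{12}-a_2+a_3,\ \sigma+\sigma^{123}-a_2-a_3\bigr).
\end{equation}
Like the uKP equation, it is an evolution equation. The choice of constants is no restriction. Adding $An_1n_2+Bn_2n_3+Cn_1n_3$ to $\sigma$ shifts the three terms, relative to the left side, by the independent amounts $B-C$, $A-C$ and $A+B$.\par
Let $\gamma$ be B-admissible, fix an integer $M_0$, and define
\begin{equation}\label{sigma}
\sigma(\bm n)=\br{R\,C_m},\qquad m=M_0-n_1-n_2-n_3,
\end{equation}
with the entries (\ref{entries}) at $\bm n$. We put $\sigma=-\infty$ for $m<0$, and there (\ref{BKP}) is trivial. For $m\ge0$ apply Lemma \ref{lem6}, and Lemma \ref{lem4} with $M=m-|Y|$. The four terms of (\ref{B}), each reduced by $(m-2)(a_1+a_2+a_3)$, are
\[
\sigma^2+\sigma^{13}+a_1+a_2,\quad \sigma^1+\sigma^{23}+a_1+a_2,\quad \sigma^3+\sigma^{12}+a_1+a_3,\quad \sigma+\sigma^{123}+a_1-a_3.
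\]
This proves the following.
\begin{theorem}\label{thBKP}
If $\gamma$ is B-admissible, the UH (\ref{sigma}) satisfies (\ref{BKP}) for all $\bm n\in\mathbb{Z}^3$ and all $a_1>a_2>a_3$.
\end{theorem}
For $R=\emptyset$, B-admissibility means that all nondecreasing slopes satisfy
\begin{equation}\label{noR}
\begin{gathered}
\gamma(p_1,p_4)+\gamma(p_2,p_3)\ge\gamma(p_1,p_3)+\gamma(p_2,p_4)\ge\gamma(p_1,p_2)+\gamma(p_3,p_4),\\
\gamma(p_1,p_3)+\gamma(o,p_2)\ge\max\bigl(\gamma(p_1,p_2)+\gamma(o,p_3),\ \gamma(p_2,p_3)+\gamma(o,p_1)\bigr).
\end{gathered}
\end{equation}
These inequalities hold for $\gamma(o,p)=c_p$ and $\gamma(p,q)=c_p+c_q+g(|p-q|)$, where the phases $c_p$ are arbitrary and $g$ is convex and nondecreasing. Rows of soliton type can be added by the next lemma, which is proved in Appendix B.
\begin{lemma}\label{lem7}
Let $\gamma$ satisfy (\ref{noR}) on a set of slopes $\Lambda_0$. Add chords of type (a), no two of which strictly interlace and none of which has a point of $\Lambda_0$ strictly between its ends. Let all other new entries be $-\infty$. Then the resulting array is B-admissible.
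\end{lemma}
The last term of (\ref{BKP}) can be the only one that attains the maximum. Take $R=\emptyset$, $\Lambda=\{-1,0,1\}$ and $\gamma(-1,1)=\gamma(o,0)=0$, with all other entries $-\infty$. This satisfies (\ref{noR}). For $(a_1,a_2,a_3)=(1,0,-1)$, the values of $\br{C_m}$ at $m=0,1,2,3$ are $0$, $n_3$, $1+n_2+2n_3$ and $2+n_2+3n_3$. At $M_0=3$ and $\bm n=0$, equation (\ref{BKP}) reads $3=\max(2,2,3)$.

\section{Concluding Remarks}
We have extended the conditional ultradiscrete Pl\"ucker relation from UP's with entries $|y_i+jr_i|$ to UH's of arbitrary symmetric matrices, and replaced the special form of the entries by exact conditions. For bounded $h$, polynomially many relations of bounded order decide all the exponentially many relations.\par
The bound $2h$ in Theorem \ref{thD} cannot be lowered. Take four columns, and join $1$ to $3$ and $2$ to $4$ by disjoint paths with $h$ inner indices each. Let the entries be $0$ on these paths and $-\infty$ elsewhere. For a proper subset $S$ of $R$, no linkage has finite weight and the relations are trivial. For $S=R$ exactly one linkage has finite weight, and (\ref{UV}) fails.\par
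Some questions remain. Our criteria characterize the validity of the relations for all $S$, whereas the tau functions use only sets containing all of $R$. Accordingly, admissibility is proved to be sufficient in Theorems \ref{thKP} and \ref{thBKP}, and we do not claim that it is necessary. The solution (\ref{sigma}) is of molecule type, in that it equals $-\infty$ outside a half-space. We also do not know whether every finite solution of (\ref{B}) is given by UH's.

\appendix
\section{Proof of the inequalities (\ref{I1})--(\ref{I4})}
Assume Theorem \ref{thB}(ii), and let all $(o,v)$ be finite. Let $S\subseteq R$ with $|S|\le2h$. In each inequality we may suppose that the right side is finite. Then $|S|$ is even for (\ref{I1}) and (\ref{I2}), and odd for (\ref{I3}) and (\ref{I4}).\par
Relation (\ref{B}) for $S$ with the columns $1,2,4$, and for $S2$ with $1,3,4$, gives
\[
\br{S14}+\br{S2}\ge\br{S}+\br{S124},\qquad \br{S124}+\br{S23}\ge\br{S2}+\br{S1234}.
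\]
For $S$ with $1,2,3$ and with $2,3,4$ it gives
\[
\br{S13}+\br{S2}\ge\br{S12}+\br{S3},\qquad \br{S24}+\br{S3}\ge\br{S2}+\br{S34}.
\]
For $S$ with $1,3,4$, and for $S1$ with $2,3,4$, it gives
\[
\br{S14}+\br{S3}\ge\br{S13}+\br{S4},\qquad \br{S124}+\br{S13}\ge\br{S123}+\br{S14}.
\]
Add the two inequalities in each line and cancel the common terms. The results are (\ref{I1}), (\ref{I2}) and (\ref{I3}). Each cancelled UH arises from a UH on the right of the desired inequality, either by replacing a column with $o$ or by adjoining a column and $o$. It is therefore finite, and the cancellation is valid. Reversing the order of the columns preserves (\ref{B}) and turns (\ref{I3}) into (\ref{I4}).\hfill$\square$

\section{Proof of Lemma \ref{lem7}}
Here $h\le1$. For $S=\emptyset$ the conditions follow from (\ref{noR}), since all terms are $-\infty$ if a slope lies outside $\Lambda_0$. Let $|S|$ be $1$ or $2$. By Lemma \ref{lem2} the left side of (\ref{B}) never exceeds the right. So it suffices to bound each term on the right of (\ref{B}) and (\ref{I1})--(\ref{I4}) by the corresponding left side.\par
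Such a term splits the slopes into an initial and a final segment. Take a linkage of finite weight that contributes to it. Each $r\in S$ is the middle vertex of a path of length two between slopes, and the ends of this path lie in different segments. In particular both segments are nonempty. Let $x\le y$ be the slopes next to the cut. The left side is obtained from our term by exchanging $x$ and $y$, so we may assume $x<y$. The ends $p\le x<y\le q$ of the path through $r$ are then the two ends of its chord.\par
If $|S|=1$, the slopes not on this path belong to $\Lambda_0$. None of them is strictly between $p$ and $q$, so $x=p$ and $y=q$ as numbers. If $|S|=2$, both chords contain $[x,y]$. They do not strictly interlace, so they are nested, and the inner one is $\{x,y\}$. In either case, after exchanging equal slopes within a segment, a path of length two joins $x$ to $y$. By Lemma \ref{lem1} the linkage also fits the split with $x$ and $y$ exchanged, and so it contributes to the left side.\hfill$\square$

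\end{document}
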